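\documentclass[a4paper,11pt]{amsart}

\title{The largest and the second-largest denominators of Egyptian fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{geometry}
\usepackage{booktabs}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathcal{L}}
\DeclareMathOperator{\lcm}{lcm}

\begin{document}

\begin{abstract}
Erd\H{o}s and Graham asked which integers can be the largest denominator when $1$ is written as a sum of
distinct unit fractions, and the same question has been raised for the $j$-th largest denominator.
We prove the conjecture of Martin and Shi that every integer $n\geq 5$ can be the second-largest
denominator. It follows that, among the integers $n\geq 2$, the only exceptions for $j=2$ are $2$ and $4$,
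and that there is no exception for $j\geq 3$.\\
For $j=1$ we show that a single congruence decides the question for every $n>6000$, and that the number of
exceptions up to $x$ is
\[
\frac{x}{\ln x}\big(\ln_2 x+\ln_3 x+O(\ln_4 x)\big),
\]
with $\ln_k$ the $k$-fold logarithm. Martin had found the order of magnitude of this quantity.
\end{abstract}

\maketitle

\section{Introduction}

By a \emph{representation} of a positive rational number $r$ we mean an Egyptian fraction
\[
r=\frac{1}{n_1}+\cdots+\frac{1}{n_k},\qquad n_1>\cdots>n_k\geq 1,
\]
and we call $n_j$ its $j$-th largest denominator. Much of the work on the possible denominators goes back
to the problems collected by Erd\H{o}s and Graham~\cite{ErdosGraham}. For instance,
Martin~\cite{Martin1,Martin2} found how many of the integers up to $x$ can appear in one representation
of $r$, and Croot~\cite{Croot2} showed that the denominators can be confined to $[x,(e^r+o(1))x]$.
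Yokota~\cite{Yokota} and later Liu and Sawhney~\cite{LiuSawhney} bounded the denominators needed for a
fraction $a/b<1$, the latter by $b\ln b\,(\ln\ln b)^{3+o(1)}$. An overview of the subject is given
in~\cite{BloomElsholtz}.

Here we prescribe one denominator together with its rank. Following Martin~\cite{Martin2}, put
\[
\LL_j(r):=\{n\in\Z,\ n>1/r\colon \text{no representation of $r$ has } n_j=n\},
\]
and $\LL_j(r;x):=\LL_j(r)\cap[1,x]$. Erd\H{o}s and Graham observed that $\LL_1(1)$ contains the prime
powers and asked about its density. The analogous questions for $j\geq 2$ are mentioned
in~\cite[Section~D11]{Guy}.

Martin~\cite[Th.~3 and~4]{Martin2} proved that $\LL_j(r)$ is finite for each $j\geq 2$, that it is empty
when $j$ is large in terms of $r$, and that
\begin{equation}\label{eq:martin}
\frac{x\ln_2 x}{\ln x}\ll_r|\LL_1(r;x)|\ll_r\frac{x\ln_2 x}{\ln x}.
\end{equation}
He left open the determination of the finite sets $\LL_j(1)$, suggesting that $\LL_2(1)$ may be $\{2,4\}$
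and that all the subsequent sets may be empty. Martin and Shi~\cite{MartinShi} then conjectured that every
integer $n\geq 5$ is the second-largest denominator of a representation of $1$, and they computed such a
representation for each $n$ with $5\leq n\leq 6000$.

We construct one for every $n>6000$. Together with their computation, this settles the conjecture and
determines $\LL_j(1)$ for all $j\geq 2$.

\begin{theorem}\label{thm:second}
We have $\LL_2(1)=\{2,4\}$, and $\LL_j(1)=\varnothing$ for every $j\geq 3$.
\end{theorem}

The set $\LL_1(r)$ is infinite. Our next result describes it exactly, apart from a finite initial range.

\begin{theorem}\label{thm:criterion}
For every positive rational $r$ there is an integer $n_0(r)$, with $n_0(1)=6000$, for which the following
holds. Let $n>n_0(r)$, let $q$ be the largest prime power dividing $n$, let $p$ be the prime dividing $q$,
and put $m:=n/q$. Then $n$ is the largest denominator of a representation of $r$ if and only if there is a
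set $S\subseteq\{1,\dots,m\}$ such that
\begin{equation}\label{eq:criterion}
m\in S\quad\text{and}\quad p\text{ divides the numerator of }\sum_{j\in S}\frac1j.
\end{equation}
\end{theorem}

For $r=1$ this criterion appears as a conjecture in entry A092671 of OEIS~\cite{OEIS}, where it is
reported to have been checked for $1<n\leq 2\cdot 10^5$. It allows us to replace~\eqref{eq:martin} with an
asymptotic formula having two main terms.

\begin{theorem}\label{thm:asymptotic}
For every positive rational $r$, as $x\to+\infty$ we have
\[
|\LL_1(r;x)|=\frac{x}{\ln x}\big(\ln_2 x+\ln_3 x+O(\ln_4 x)\big).
\]
\end{theorem}

Like Croot~\cite{Croot1} and Martin~\cite{Martin1,Martin2}, we build representations by removing the prime
powers of a denominator one at a time. To remove a power of $p$ one needs a set of small integers whose
reciprocals have subset sums in every class modulo $p$. In Lemma~\ref{lem:covers} we find such sets with
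no prime factor beyond $7$. Hence no new large prime is ever introduced, and the number of steps is small
enough for an explicit result.

The hardest case of Theorem~\ref{thm:second} is that of a prime $n=p$. The largest denominator must then
be $pc$ with $c\equiv-1\pmod p$, and we need all the prime powers dividing $c$ to be small. The pigeonhole
principle gives a product of two smooth numbers in this class, but the two factors could have a large
common divisor. In Lemma~\ref{lem:class} we use three factors instead. Once their product is fixed modulo
$p$ they are still pairwise independent, and this keeps the exponents under control. Apart from the
results quoted from~\cite{MartinShi} and~\cite{RosserSchoenfeld}, all the numerical steps can be checked
with a pocket calculator.

\section*{Notation}

Throughout, $p$ and $\ell$ are primes and $v_p$ is the $p$-adic valuation. Congruences modulo $p$ are
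extended to rationals whose denominator is prime to $p$. We write $\Omega^*(b)$ for the number of odd
prime factors of $b$, counted with multiplicity, so that $\Omega^*(b)\leq\ln b$. We put
$D_m:=\lcm\{1,\dots,m\}$, $\ln_1:=\ln$ and $\ln_{k+1}:=\ln\circ\ln_k$. For a finite set $J$ of positive
integers,
\[
E(J):=\Big\{\sum_{j\in T}\frac1j\colon T\subseteq J\Big\},
\]
and $E_N:=E(\{1,\dots,N\})$.

\section{Proof of Theorem~\ref{thm:second}}\label{sec:second}

We call a finite set $J$ of positive integers a \emph{$p$-cover} if all the prime factors of its elements
are smaller than $p$ and $E(J)\cap[0,3]$ meets every residue class modulo $p$. The first lemma explains
how covers produce representations.

\begin{lemma}\label{lem:descent}
Let $N$ and $Q$ be positive integers and let $h\geq 1$. Suppose that for each $p\mid Q$ there is a
$p$-cover $J_p$, made of divisors of $Q$, such that
\[
\max J_p\leq h\qquad\text{and}\qquad p^{v_p(Q)}\max J_p\leq N.
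\]
Then every positive $\rho\in\frac1Q\Z$ with $6h\,\Omega^*(Q)/N\leq\rho\leq 1$ has a representation in
which each denominator is at most $N$, has odd part dividing $Q$, and is either a power of $2$ or larger
than $N/(2h)$.
\end{lemma}

\begin{proof}
Let $2^k$ be the largest power of $2$ not exceeding $N$, and let $p_1\leq\cdots\leq p_t$ be the odd prime
factors of $Q$, so that $t=\Omega^*(Q)$. Put $Q_i:=2^kp_1\cdots p_i$. The hypothesis gives $v_2(Q)\leq k$,
hence $Q\mid Q_t$. Starting from $\rho_t:=\rho$, we define numbers $\rho_i\in\frac{1}{Q_i}\Z$ by descending
induction.

Suppose that $\rho_i$ is given, with $i\geq 1$. Put $p:=p_i$ and $q:=p^{v_p(Q_i)}$, and let $a\geq 0$ be
the largest integer with $2^aq\max J_p\leq N$. Then $2^aq>N/(2h)$. The denominator of $2^aq\rho_i$ is
prime to $p$, so there is a set $T\subseteq J_p$ such that
\[
w:=\sum_{j\in T}\frac1j\leq 3\qquad\text{and}\qquad w\equiv 2^aq\rho_i\pmod p.
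\]
We set
\[
\rho_{i-1}:=\rho_i-\frac{w}{2^aq}=\rho_i-\sum_{j\in T}\frac{1}{2^aqj}.
\]
Each number $2^aqj$ is at most $N$, so its $2$-adic valuation is at most $k$. Moreover, $j$ divides $Q$ and
has only prime factors smaller than $p$. Therefore $2^aqj$ divides $Q_i$, while it does not divide
$Q_{i-1}$. It follows that $Q_i\rho_{i-1}$ is an integer, and this integer is a multiple of $p$ by the
choice of $w$. Thus $\rho_{i-1}\in\frac{1}{Q_{i-1}}\Z$, and $0\leq\rho_i-\rho_{i-1}\leq 6h/N$.

At the end, $\rho_0$ is a multiple of $2^{-k}$ lying in $[0,1]$, and we take its binary expansion. The
denominators are all distinct, since those of step $i$ divide $Q_i$ but not $Q_{i-1}$, and those of the
binary expansion divide $Q_0$.
\end{proof}

Let $s(p)$ be the integer defined in Table~\ref{tab:s}.

\begin{table}[ht]
\centering
\small
\begin{tabular}{c|ccccccccc}
\toprule
$p$ & $2$ & $3$ & $5,\,7$ & $11$ & $[13,31]$ & $[37,474]$ & $[475,1340]$ & $[1341,8054]$ & $>8054$\\
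\midrule
$s(p)$ & $1$ & $2$ & $3$ & $4$ & $6$ & $16$ & $18$ & $21$ & $\lfloor 3p^{1/3}\rfloor$\\
\bottomrule
\end{tabular}
\medskip
\caption{The definition of $s(p)$.}
\label{tab:s}
\end{table}

\noindent
Since $475^{8/17}>18$, $1341^{8/17}>21$ and $8054^{8/17-1/3}>3$, every prime satisfies
\begin{equation}\label{eq:s}
s(p)<p\qquad\text{and}\qquad s(p)\leq\max\{16,\,p^{8/17}\}.
\end{equation}

\begin{lemma}\label{lem:covers}
For every prime $p$ there is a $p$-cover $J_p\subseteq\{1,\dots,s(p)\}$ whose elements have no prime
factor larger than $7$.
\end{lemma}

\begin{proof}
For $p\leq 31$ we take $J_p:=\{1,\dots,s(p)\}$, whose reciprocals add up to less than $3$. The cases $p=2$
and $p=3$ are clear. The set $6E_3=\{0,2,3,5,6,8,9,11\}$ meets every class modulo $5$ and every class
modulo $7$. The set $12E_4$ contains $0,12,13,3,4,16,6,7,19,9,10$, which is a complete system modulo $11$.
Next, the subset sums of $\{2,3,4,6,12\}$ include all the integers from $2$ to $25$. Thus $12E_6$ contains
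these $24$ integers and their translates by $12/5$. This settles $13\leq p\leq 23$. It also settles $p=29$
and $p=31$, because $12/5\equiv 14\pmod{29}$ and $12/5\equiv 21\pmod{31}$.

For larger primes we enlarge a block of consecutive subset sums one prime at a time, a device also used
in~\cite{ButlerErdosGraham}. Say that a set $J$ of divisors of $Q$ \emph{fills} $(Q;A,B)$ if $QE(J)$
contains all the integers from $A$ to $B$. Such a set is a $p$-cover as soon as $B\leq 3Q$, $p\leq B-A+1$,
and $p$ exceeds the prime factors of $Q$. Suppose that $T$ is a set of divisors of $\ell Q$, disjoint from
$J$, such that $\ell QE(T)\cap[0,C]$ meets every class modulo $\ell$. Then
\begin{equation}\label{eq:rule}
J\text{ fills }(Q;A,B)\quad\Longrightarrow\quad J\cup T\text{ fills }(\ell Q;\,\ell A+C,\,\ell B).
\end{equation}
Indeed, subtracting a suitable element of $\ell QE(T)\cap[0,C]$ from an integer in $[\ell A+C,\ell B]$
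leaves a multiple of $\ell$ in $[\ell A,\ell B]$.

The set $\{1,2,3,4,6,8,12,16\}$ fills $(48;6,115)$, because the subset sums of $\{4,8,12,16,24,48\}$ are
the multiples of $4$ in $[0,112]$ and those of $\{3,6\}$ are $0,3,6,9$. Starting from this set, we
apply~\eqref{eq:rule} three times in succession.
\begin{center}
\begin{tabular}{cllc}
\toprule
$\ell$ & $T$ & complete system in $\ell QE(T)$ & new $(Q;A,B)$\\
\midrule
$5$ & $\{5,10,15\}$ & $0,16,72,48,24$ & $(240;102,575)$\\
$3$ & $\{9,18\}$ & $0,40,80$ & $(720;386,1725)$\\
$7$ & $\{7,14,21\}$ & $0,960,240,360,1320,600,720$ & $(5040;4022,12075)$\\
\bottomrule
\end{tabular}
\end{center}
The three blocks contain $474$, $1340$ and $8054$ integers, respectively. This proves the lemma for
$p\leq 8054$.

Finally, let $p>8054$ and $u:=3p^{1/3}>21$. We go on from the last set. For $\ell\in\{2,3,5\}$ we
apply~\eqref{eq:rule} with $T=\ell^{v_\ell(Q)+1}J_\ell$, and we repeat as long as $\max T\leq u$. The ratio
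$B/Q$ does not change, and $A/Q$ increases in total by at most
\[
\sum_{i\geq 5}2^{-i}+\frac32\sum_{i\geq 3}3^{-i}+\frac{11}{6}\sum_{i\geq 2}5^{-i}<\frac14.
\]
Initially $(B-A)/Q>3/2$. Hence, when the process stops,
\[
B-A>Q>7\cdot\frac u2\cdot\frac u6\cdot\frac{u}{15}=\frac{21}{20}\,p,
\]
and the resulting set is a $p$-cover contained in $[1,u]$.
\end{proof}

In the rest of this section, $N\geq 6000$ is an integer and
\[
n:=N+1,\qquad y:=N^{17/25}.
\]
We shall use the inequalities
\begin{equation}\label{eq:y}
\frac Ny\geq 16,\qquad \frac{\ln n}{y}\leq\frac{1}{40},\qquad \frac{n}{y^2}\leq\frac{1}{20}.
\end{equation}
They hold for $N=6000$, when $370<y<371$, and hence for all $N\geq 6000$ by monotonicity.

A positive integer $b$ is \emph{admissible} if $p^{v_p(b)}s(p)\leq N$ for every $p\mid b$. Divisors and
least common multiples of admissible integers are admissible. If $p\leq y$, then~\eqref{eq:s}
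and~\eqref{eq:y} give $s(p)\leq N^{8/25}=N/y$. Consequently,
\begin{equation}\label{eq:small}
\text{every positive integer not exceeding $y$ is admissible.}
\end{equation}

\begin{lemma}\label{lem:completion}
Let $b$ be admissible, and let $\rho\in\frac1b\Z$ satisfy
\[
\frac{6\,(\Omega^*(b)+\ln N)}{y}\leq\rho\leq 1.
\]
Then $\rho$ has a representation in which each denominator is admissible, is at most $N$, and is either a
power of $2$ or larger than $y/2$.
\end{lemma}

\begin{proof}
Put $h:=N/y$. Let $Q$ be the least common multiple of $b$ and of all the powers of $2$, $3$, $5$ and $7$
not exceeding $h$. Since $h\leq y$, the integer $Q$ is admissible, and
\[
\Omega^*(Q)\leq\Omega^*(b)+3\ln h\leq\Omega^*(b)+\ln N.
\]
Every $p\mid Q$ satisfies $s(p)\leq h$. We have just seen this for $p\leq y$, and for $p>y$ it follows from
$p\,s(p)\leq N$. Therefore the covers $J_p$ of Lemma~\ref{lem:covers} consist of divisors of $Q$, and
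Lemma~\ref{lem:descent} applies. The denominators that it provides are admissible, because they are at
most $N$ and their odd parts divide $Q$.
\end{proof}

We now look for admissible integers in a given residue class. We need the following estimate.

\begin{lemma}\label{lem:mertens}
We have $\sum_{y<\ell\leq N}1/\ell<0.389$.
\end{lemma}

\begin{proof}
Write $\sum_{\ell\leq t}1/\ell=\ln_2 t+\beta+\Delta(t)$, where $\beta$ is the Mertens constant.
By~\cite[Th.~20 and Th.~5]{RosserSchoenfeld},
\[
0<\Delta(t)<\frac{2}{\sqrt t\,\ln t}\quad\text{for }1<t\leq 10^8,
\qquad
|\Delta(t)|<\frac{1}{2(\ln t)^2}\quad\text{for }t\geq 286.
\]
If $6000\leq N\leq 10^8$, then $\Delta(N)<0.003$ and $\Delta(y)>0$. If $N>10^8$, then $\Delta(N)<0.0015$,
and $\Delta(y)>-0.0015$ whether or not $y\leq 10^8$. In both cases the sum is smaller than
$\ln(25/17)+0.003<0.389$.
\end{proof}

\begin{lemma}\label{lem:class}
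Let $p\leq n$ be a prime and let $g$ be an integer not divisible by $p$. Then there is an admissible
integer $c<p^3$ with $c\equiv g\pmod p$.
\end{lemma}

\begin{proof}
Choose $(a_1,a_2,a_3)$ uniformly at random among the triples in $\{1,\dots,p-1\}^3$ such that
$a_1a_2a_3\equiv g\pmod p$, and put $c:=a_1a_2a_3$. Any two coordinates can be prescribed freely, and they
determine the third. Hence any two coordinates are independent and uniformly distributed.

Let $\mathcal A$ be the set of integers in $\{1,\dots,p-1\}$ with no prime factor larger than $y$, and let
$\alpha:=|\mathcal A|/(p-1)$. Since $p-1\leq N$, Lemma~\ref{lem:mertens} gives $\alpha>0.611$. Conditionally
on the value of $a_1$, each of $a_2$ and $a_3$ lies in $\mathcal A$ with probability $\alpha$, so both do
with probability at least $2\alpha-1$. Therefore
\begin{equation}\label{eq:good}
\mathbb P(c\text{ has no prime factor larger than }y)\geq\alpha(2\alpha-1)>0.135.
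\end{equation}

Next we bound the exponents in $c$. Given $i\geq j\geq k\geq 0$, say that the \emph{pattern} $(i,j,k)$
occurs at $\ell$ if $a_1,a_2,a_3$ are, in some order, divisible by $\ell^i,\ell^j,\ell^k$. We discard the
condition involving $\ell^k$ and use pairwise independence. This shows that the pattern occurs with
probability at most $\kappa\,\ell^{-i-j}$, where $\kappa\in\{1,3,6\}$ is the number of distinct
rearrangements of $(i,j,k)$.

Let $\nu_\ell$ be as in Table~\ref{tab:patterns}. If $\ell^{\nu_\ell}\mid c$, then one of the patterns
listed in the row of $\ell$ occurs. For $\ell\geq 7$ this is because the row lists all the partitions of
$\nu_\ell$ into at most three parts. For $\ell\leq 5$, let $i\geq j\geq k$ be the three valuations. Then
$i\geq\nu_\ell-2j$ and $i\geq\nu_\ell/3$, and it is enough to go through the possible values of $j$.

\begin{table}[ht]
\centering
\small
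\begin{tabular}{cclcc}
\toprule
$\ell$ & $\nu_\ell$ & patterns & $\sum\kappa\,\ell^{-i-j}$ & total\\
\midrule
$2$ & $13$ & $(13,0,0),(11,1,0),(9,2,0),(7,3,0),(5,4,0)$ & $183/2^{13}$ & $<0.0224$\\
$3$ & $8$ & $(8,0,0),(6,1,0),(4,2,0),(3,3,0)$ & $102/3^{8}$ & $<0.0156$\\
$5$ & $5$ & $(5,0,0),(3,1,0),(2,2,0)$ & $48/5^{5}$ & $<0.0154$\\
$7,\,11$ & $4$ & $(4,0,0),(3,1,0),(2,2,0),(2,1,1)$ & $(12+3\ell)/\ell^{4}$ & $<0.0169$\\
$[13,31]$ & $3$ & $(3,0,0),(2,1,0),(1,1,1)$ & $(9+\ell)/\ell^{3}$ & $<0.0250$\\
$\geq 37$ & $2$ & $(2,0,0),(1,1,0)$ & $6/\ell^{2}$ & $<0.0372$\\
\bottomrule
\end{tabular}
\medskip
\caption{Bounds for the probability that $\ell^{\nu_\ell}$ divides $c$.}
\label{tab:patterns}
\end{table}

The last column is the sum over the primes of the row. In the last row we used
$\sum_\ell\ell^{-2}=0.452247\ldots$ and $\sum_{\ell\leq 31}\ell^{-2}=0.446051\ldots$. Adding up, we get
\begin{equation}\label{eq:bad}
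\mathbb P(\ell^{\nu_\ell}\mid c\text{ for some }\ell)<0.1325.
\end{equation}
By~\eqref{eq:good} and~\eqref{eq:bad}, for some triple every prime $\ell\mid c$ satisfies $\ell\leq y$ and
$v_\ell(c)<\nu_\ell$. This $c$ is admissible. For $\ell\geq 37$ the required inequality follows
from~\eqref{eq:small}. For $\ell\leq 31$ it holds because none of
\[
2^{12},\quad 2\cdot 3^7,\quad 3\cdot 5^4,\quad 3\cdot 7^3,\quad 4\cdot 11^3,\quad 6\cdot 31^2
\]
exceeds $6000$.
\end{proof}

The last lemma shows that only one prime power can prevent $n$ from being admissible.

\begin{lemma}\label{lem:dichotomy}
Write $n=mq$, where $q$ is the largest prime power dividing $n$, and let $p$ be the prime dividing $q$.
If $m>s(p)$, then $n$ is admissible. If $m\leq s(p)$, then $q$ is not admissible, $q/p$ is admissible, and
\begin{equation}\label{eq:m}
q>y,\qquad m<p,\qquad m<\frac ny\leq\frac{y}{20}.
\end{equation}
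\end{lemma}

\begin{proof}
Note that $p\nmid m$. Every prime power dividing $m$ is at most $\min\{m,q\}\leq\sqrt n\leq y$, so $m$ is
admissible. If $m>s(p)$, then $q\,s(p)<n$, and hence $n$ is admissible too.

If $m\leq s(p)$, then $q\,s(p)\geq n$, so $q$ is not admissible. The inequalities~\eqref{eq:m} now follow
from~\eqref{eq:small}, \eqref{eq:s} and~\eqref{eq:y}. Lastly, $(q/p)\,s(p)<q\leq n$, so $q/p$ is
admissible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:second}]
Let $n>6000$, put $N:=n-1$, and let $m,q,p$ be as in Lemma~\ref{lem:dichotomy}. We claim that there are an
integer $t>n$ and an admissible integer $b\leq n^3$ such that
\begin{equation}\label{eq:claim}
\frac1n+\frac1t\in\frac1b\,\Z.
\end{equation}

If $m>s(p)$, then $n$ is admissible. We take $t:=3\cdot 2^k$, where $2^k\leq N<2^{k+1}$, and
$b:=\lcm\{n,t\}$.

Suppose now that $m\leq s(p)$. We first find an admissible $c$ with
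\[
c\equiv-m\pmod p\qquad\text{and}\qquad m<c<p^3.
\]
If $q\neq p$, then $c:=3p-m$ has these properties, since $m<p$ and $c<3\sqrt n\leq y$. If $q=p$, we apply
Lemma~\ref{lem:class} with $g=-m$, and~\eqref{eq:m} gives $c\geq p-m>m$. In both cases we put $t:=qc>n$, so
that
\[
\frac1n+\frac1t=\frac1q\Big(\frac1m+\frac1c\Big).
\]
The number in parentheses is congruent to $0$ modulo $p$. Hence~\eqref{eq:claim} holds with
$b:=(q/p)\lcm\{m,c\}$. This is the least common multiple of the admissible integers $q/p$, $m$ and $c$, and
$b\leq np^2\leq n^3$. The claim is proved.

Let $\rho:=1-1/n-1/t$. By~\eqref{eq:y},
\[
\frac{6\,(\Omega^*(b)+\ln N)}{y}\leq\frac{24\ln n}{y}\leq\frac35<\rho<1.
\]
Lemma~\ref{lem:completion} gives a representation of $\rho$ with all denominators smaller than $n$. Adding
$1/n$ and $1/t$, we obtain a representation of $1$ whose second-largest denominator is $n$.

For $5\leq n\leq 6000$ such a representation was found by Martin and Shi~\cite{MartinShi}, and for $n=3$ we
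have $1=\frac12+\frac13+\frac16$. On the other hand, $2\in\LL_2(1)$ because $1=\frac12+\frac1t$ forces
$t=2$. Also $4\in\LL_2(1)$: subtracting from $\frac34$ the elements of $E(\{2,3\})$ gives $\frac34$,
$\frac14$, $\frac{5}{12}$ and $-\frac{1}{12}$, and none of these is $1/t$ with $t>4$. Thus
$\LL_2(1)=\{2,4\}$.

Finally, if $j\geq 2$ and we split the term with the largest denominator by means of
$\frac1t=\frac{1}{t+1}+\frac{1}{t(t+1)}$, then the $j$-th largest denominator becomes the $(j+1)$-th
largest. Hence $\LL_{j+1}(1)\subseteq\LL_j(1)$ for $j\geq 2$. The identities
\[
1=\frac12+\frac13+\frac16=\frac12+\frac14+\frac16+\frac{1}{12}
\]
show that neither $2$ nor $4$ belongs to $\LL_3(1)$, and the proof is complete.
\end{proof}

\section{Proof of Theorem~\ref{thm:criterion}}

Let $n>6000$. We keep the notation $N=n-1$ and $y=N^{17/25}$, and the notion of admissible integer, from
Section~\ref{sec:second}. Whenever we require $n$ to be large in terms of $r$, the condition $n>6000$ will
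be enough for $r=1$.

Suppose first that $n$ is the largest denominator of a representation of $r$. If $m>s(p)$,
Lemma~\ref{lem:covers} gives a set $T\subseteq\{1,\dots,m-1\}$ with $\sum_{j\in T}1/j\equiv-1/m\pmod p$,
and $S:=T\cup\{m\}$ satisfies~\eqref{eq:criterion}. If $m\leq s(p)$, we use the standard reduction
modulo $p$ (see~\cite{Martin2,MartinShi}, and~\cite[Lemma~4]{BGMS} for signed sums). Here $q>y$, so for
large $n$ the denominator of $r$ is not a multiple of $q$. Let $S$ be the set of those $j$ for which $qj$
is a denominator of the representation. Then $m\in S\subseteq\{1,\dots,m\}$, and $m<p$. Multiplying the
representation by $q$ and reducing modulo $p$, we get $\sum_{j\in S}1/j\equiv 0\pmod p$, as required.

Conversely, suppose that $S$ satisfies~\eqref{eq:criterion}. Fix a finite set $F$ of odd integers greater
than $1$, depending only on $r$, such that
\[
r_0:=r-\sum_{f\in F}\frac1f\in(0,1].
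\]
To get $F$, subtract $\frac13,\frac15,\frac17,\dots$ from $r$ as long as the remainder exceeds $1$. Let
$b_0$ be the denominator of $r_0$. When $r=1$ we have $F=\varnothing$ and $r_0=b_0=1$. We take $n$ so large
that $b_0$ and the elements of $F$ are at most $y/2$. Define
\[
(U,b_1):=
\begin{cases}
(\{n\},\,n) & \text{if } m>s(p),\\
(\{qj\colon j\in S\},\,(q/p)D_m) & \text{if } m\leq s(p),
\end{cases}
\qquad
\theta:=\sum_{u\in U}\frac1u.
\]
In both cases $\max U=n$ and $\theta\in\frac{1}{b_1}\Z$; in the second case this is
where~\eqref{eq:criterion} is used. By Lemma~\ref{lem:dichotomy} and~\eqref{eq:small}, the integer $b_1$ is
admissible. Since $\Omega^*(D_m)\leq m$, the same lemma gives
\[
\Omega^*(b_1)\leq\ln n+\frac ny\qquad\text{and}\qquad\theta\leq\frac{n}{y^2}.
\]
Therefore Lemma~\ref{lem:completion} applies to $b:=\lcm\{b_0,b_1\}$ and $\rho:=r_0-\theta$, provided that
\[
\frac{6\,\Omega^*(b_0)+12\ln n}{y}+\frac{7n}{y^2}\leq r_0.
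\]
The left-hand side tends to $0$ as $n\to+\infty$. For $r=1$ it is at most $13/20$ for every $n>6000$,
by~\eqref{eq:y}.

Let $V$ be the set of denominators of the resulting representation of $\rho$. Its elements are powers of
$2$ or exceed $y/2$, and those of $U$ exceed $y$, so neither set meets $F$. Moreover $U\cap V=\varnothing$,
since the elements of $V$ are admissible and smaller than $n$, whereas each element of $U$ either equals
$n$ or is not admissible. Hence $F\cup U\cup V$ is the set of denominators of a representation of $r$, and
its largest element is $n$. \qed

\section{Proof of Theorem~\ref{thm:asymptotic}}

In view of Theorem~\ref{thm:criterion}, we have to find how large $m$ must be, in terms of $p$,
for~\eqref{eq:criterion} to be solvable. For $x\geq 2$, let $H(x)$ be the least integer such that every
prime $p\leq x$ has a $p$-cover contained in $\{1,\dots,H(x)\}$. By Lemma~\ref{lem:covers}
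and~\eqref{eq:s}, we have $H(x)\leq x$.

The result of Liu and Sawhney~\cite{LiuSawhney} recalled in the introduction implies that $E_m$ meets
every class modulo $p$ for some $m\leq\ln p\,(\ln_2 p)^{3+o(1)}$. This would suffice for the first term in
Theorem~\ref{thm:asymptotic}. For the second term the exponent $3$ must be replaced by $1$, and we achieve
this by a recursion.

\begin{lemma}\label{lem:recursion}
For all sufficiently large $x$ we have $H(x)\leq zH(z)$, where $z:=\lceil 2\ln x\rceil$. Consequently,
\[
H(x)\ll\ln x\,\ln_2 x\,(\ln_3 x)^2.
\]
\end{lemma}

\begin{proof}
We apply Lemma~\ref{lem:descent} with $Q:=D_z$, $h:=H(z)$ and $N:=zh$. Its hypotheses are satisfied,
because every positive integer up to $h\leq z$ divides $Q$, and every prime power dividing $Q$ is at
most $z$. By the prime number theorem, for large $x$ we have
\[
Q\geq 2x\qquad\text{and}\qquad\frac{6h\,\Omega^*(Q)}{N}=\frac{6\,\Omega^*(D_z)}{z}\leq\frac12.
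\]
Hence $E_N$ contains all the multiples of $1/Q$ in $[1/2,1]$, and there are at least $x$ of them. If
$N<p\leq x$, then $p\nmid Q$, and it follows that $\{1,\dots,N\}$ is a $p$-cover. If $p\leq N$,
Lemma~\ref{lem:covers} already gives a $p$-cover inside $\{1,\dots,N\}$. Thus $H(x)\leq N$.

Now put $z_0:=x$ and $z_{i+1}:=\lceil 2\ln z_i\rceil$. Three applications of the first claim give
$H(x)\leq z_1z_2z_3H(z_3)\leq z_1z_2z_3^2$, which yields the second.
\end{proof}

In the opposite direction, for slightly smaller $m$ there are too few sums for~\eqref{eq:criterion} to be
solvable for many primes.

\begin{lemma}\label{lem:few}
Let $x$ be sufficiently large and let $M:=\lfloor\ln x\,\ln_2 x/(4\ln_3 x)\rfloor$. Then at most $\sqrt x$
primes divide the numerator of some nonzero element of $E_M$.
\end{lemma}

\begin{proof}
Bleicher and Erd\H{o}s~\cite[Th.~3]{BleicherErdos} proved that $\ln|E_M|\leq M\ln_2 M/\ln M$ for all large
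$M$. With our choice of $M$ the right-hand side is $(1/4+o(1))\ln x$, so $|E_M|\leq x^{1/3}$. The numerator
of a nonzero element of $E_M$ is at most $MD_M=e^{O(M)}$, and so it has $O(M)$ prime factors. The total
number of primes is therefore $O(Mx^{1/3})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:asymptotic}]
Let $\pi(t)$ and $\pi^*(t)$ count the primes and the prime powers up to $t$, respectively. By the prime
number theorem, uniformly for $m\leq(\ln x)^2$, both $\pi(x/m)$ and $\pi^*(x/m)$ are equal to
\[
\frac{x}{m\ln x}\Big(1+O\Big(\frac{\ln_2 x}{\ln x}\Big)\Big).
\]
Hence, for $1\leq K\leq(\ln x)^2$,
\begin{equation}\label{eq:sum}
\sum_{m\leq K}\pi\Big(\frac xm\Big)=\frac{x}{\ln x}\big(\ln K+O(1)\big),
\end{equation}
and the same formula holds for $\pi^*$.

Let $n\in\LL_1(r;x)$ with $n>n_0(r)$, and write $n=mq$ as in Theorem~\ref{thm:criterion}. If we had
$m>H(x)$, then some $p$-cover would lie in $\{1,\dots,m-1\}$. As $p\nmid m$, it would provide a solution
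of~\eqref{eq:criterion}, contradicting Theorem~\ref{thm:criterion}. Thus $m\leq H(x)$.
By~\eqref{eq:sum} and Lemma~\ref{lem:recursion}, for $x$ large in terms of $r$ we obtain
\[
|\LL_1(r;x)|\leq n_0(r)+\sum_{m\leq H(x)}\pi^*\Big(\frac xm\Big)
\leq\frac{x}{\ln x}\big(\ln_2 x+\ln_3 x+2\ln_4 x+O(1)\big).
\]

For the lower bound, let $M$ be as in Lemma~\ref{lem:few}. Take $m\leq M$ and a prime $p$ with
$\sqrt x<p\leq x/m$ which is not among those counted in that lemma. Since $p>m$, the largest prime power
dividing $mp$ is $p$, and different pairs $(m,p)$ give different products. The sum
in~\eqref{eq:criterion} is a nonzero element of $E_M$, so~\eqref{eq:criterion} has no solution. For large
$x$, Theorem~\ref{thm:criterion} then shows that $mp\in\LL_1(r;x)$. Therefore, by~\eqref{eq:sum},
\[
|\LL_1(r;x)|\geq\sum_{m\leq M}\Big(\pi\Big(\frac xm\Big)-2\sqrt x\Big)
=\frac{x}{\ln x}\big(\ln_2 x+\ln_3 x-\ln_4 x+O(1)\big).
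\]
The two bounds together prove the theorem.
\end{proof}

\end{document}
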